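\documentclass[leqno,10pt]{amsart}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sect}{\operatorname{Sect}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\arcosh}{\operatorname{arcosh}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Optimal Myers' type theorems]{Optimal Myers' type theorems under integral conditions along geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a complete manifold with a given radial lower Ricci bound, we integrate a continuous function of arc length and Ricci curvature along the geodesics issuing from one point. For every such function we determine the exact threshold above which the integral forces compactness. The resulting radius bounds are optimal in every dimension, and the diameter bounds are optimal in dimension at least three. In particular, we find the best constant in the theorem of Mastrolia, Rimoldi and Veronelli for all values of its parameters, and the best constant in Calabi's criterion, with negative curvature allowed.
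\end{abstract}

\maketitle

\section{Introduction and main results}

By the classical theorem of S. B. Myers, \cite{Myers}, a positive lower bound on the Ricci curvature makes a complete manifold compact and controls its diameter. W. Ambrose, \cite{Amb}, discovered that for compactness it is enough to control an integral of the curvature along the geodesics issuing from a single point. G. J. Galloway, \cite{Gal}, related criteria of this kind to the zeros of solutions of a scalar Jacobi equation. We are interested in exactly how large such an integral has to be.

Throughout the paper, $M$ is a complete connected Riemannian manifold of dimension $m\geq2$, $q$ is a point of $M$ and $r$ is the distance from $q$. Geodesics have unit speed, and
\[
K_\gamma=\frac{\Ric(\dot\gamma,\dot\gamma)}{m-1}.
\]
An early criterion involving only a bounded piece of each geodesic is due to E. Calabi, \cite{Cal}. We quote it from \cite[Theorem 3]{BMR1}.

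\begin{theorem}[Calabi]\label{th_Cal}
Let $\Ric\geq0$. If every geodesic $\gamma$ from $q$ satisfies
\begin{equation}\label{eq_Cal}
\int_a^b\sqrt{K_\gamma(t)}\,dt>\Big\{\Big(1+\frac12\log\frac ba\Big)^2-1\Big\}^{1/2}
\end{equation}
for some $0<a<b$, then $M$ is compact.
\end{theorem}

P. Mastrolia, M. Rimoldi and G. Veronelli, \cite[Theorem 5]{MRV}, found a criterion which tolerates negative curvature. For $B=0$ it goes back to Z. Nehari, \cite{Neh}. Here and below, formulas with $B=0$ are read as limits; for instance, $B\coth(Bt)$ becomes $1/t$.

\begin{theorem}[Mastrolia--Rimoldi--Veronelli]\label{th_MRV}
Let $\Ric\geq-(m-1)B^2$ with $B\geq0$. If every geodesic $\gamma$ from $q$ satisfies
\[
\int_a^bt^\lambda K_\gamma(t)\,dt>\Lambda_0:=Ba^\lambda\coth(Ba)+Bb^\lambda+\frac{\lambda^2}{4}\int_a^bt^{\lambda-2}dt
\]
for some $0<a<b$ and $\lambda\in\mathbb R$, then $M$ is compact.
\end{theorem}

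Afterwards B. Bianchini, L. Mari and M. Rigoli, \cite{BMR1,BMR2}, proved criteria of Calabi type under variable negative lower bounds. For $\Ric\geq0$, further criteria were given by J. Wan, \cite{Wan}, and by R. Li and S. Wang, \cite{LW}. The latter authors integrate $\psi K_\gamma/(\psi^2+K_\gamma)$ for a monotone function $\psi$.

We shall find the best constant for every integrand and every lower bound of the form
\begin{equation}\label{radial}
\Ric(\nabla r,\nabla r)\geq-(m-1)G(r)\qquad\text{outside $q$ and its cut locus},
\end{equation}
where $G\geq0$ is smooth on $[0,+\infty)$. Every pair $(M,q)$ satisfies \eqref{radial} for some $G$. In all the criteria below, a condition on the curvature up to time $b$ is only required of the geodesics which minimize on $[0,b]$.

We begin with the optimal form of Theorem \ref{th_MRV}. For $c\in[a,b]$ put
\[
T(c)=Bb^\lambda+\frac{\lambda^2}{4}\int_c^bt^{\lambda-2}dt-B^2\int_a^ct^\lambda dt,
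\]
and define $\Lambda=\Lambda(B,\lambda,a,b)$ as follows.
\begin{itemize}
\item[(a)] If $\lambda\geq0$, let $c$ maximize $Bt^{\lambda/2}/\sinh(Bt)$ on $[a,b]$, and set
\[
\Lambda=Bc^\lambda\coth(Bc)+T(c).
\]
\item[(b)] If $\lambda<0$ and $b^\lambda e^{2Bb}\leq a^\lambda e^{2Ba}$, set
\[
\Lambda=Ba^\lambda\big(1+\coth(Ba)\big)-B^2\int_a^bt^\lambda dt.
\]
\item[(c)] If $\lambda<0$ and $b^\lambda e^{2Bb}>a^\lambda e^{2Ba}$, let $c$ maximize
\[
\frac{t^{\lambda/2}e^{Bt}-a^{\lambda/2}e^{Ba}}{e^{2Bt}-e^{2Ba}}
\]
on $[a,b]$, and set
\[
\Lambda=Ba^\lambda\coth(Ba)+B\,\frac{(a^\lambda+c^\lambda)\cosh(B(c-a))-2(ac)^{\lambda/2}}{\sinh(B(c-a))}+T(c).
\]
Both quotients are extended by continuity at $a$.
\end{itemize}

\begin{theorem}\label{th_power}
Let $B\geq0$ and $G\equiv B^2$.
\begin{itemize}
\item[i)] Assume \eqref{radial}. If every geodesic $\gamma$ from $q$ satisfies
\[
\int_a^bt^\lambda K_\gamma(t)\,dt\geq\Lambda(B,\lambda,a,b)
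\]
for some $0<a<b$ and $\lambda\in\mathbb R$, possibly depending on $\gamma$, then $M$ is compact.
\item[ii)] For all $m,B,\lambda,a,b$ and every $A<\Lambda$, there is a complete metric on $\mathbb R^m$ with $\Sect\geq-B^2$ such that $\int_a^bt^\lambda K_\gamma>A$ along every geodesic from the origin.
\item[iii)] Assume \eqref{radial}, and fix $0<a<b$, $\lambda\geq0$ and $\delta>0$. If $\int_a^bt^\lambda K_\gamma\geq\Lambda+\delta$ along every geodesic from $q$, then
\[
\max_Mr<L:=b+\frac1{2B}\log\Big(1+\frac{2Bb^\lambda}{\delta}\Big),\qquad\diam M<2L.
\]
The first bound is optimal for all $m\geq2$, and the second for all $m\geq3$.
\item[iv)] We have $\Lambda\leq\Lambda_0$, with equality if and only if
\begin{equation}\label{range}
1-\sqrt{1+4B^2a^2}\leq\lambda\leq2Ba\coth(Ba).
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
In the range \eqref{range}, which contains $[0,2]$, the constant of Theorem \ref{th_MRV} thus cannot be lowered. There the gain consists of the borderline case and the optimal size estimates. Outside this range the constant is strictly improved. For fixed $B,a,b$, formulas (a) and (b) show that $\Lambda_0/\Lambda$ grows linearly in $|\lambda|$ as $\lambda\to\pm\infty$.
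\end{remark}

We now drop all restrictions on the form of the integrand and allow $G$ to vary. Fix $0<a<b<L\leq+\infty$. Let $g$ solve $g''=Gg$, $g(0)=0$, $g'(0)=1$, and for $0<t<L$ put
\[
h(t)=g(t)\int_t^L\frac{d\tau}{g(\tau)^2},\qquad s(t)=\frac{g(t)}{h(t)},\qquad
\alpha=\frac{g'(a)}{g(a)},\qquad\beta=-\frac{h'(b)}{h(b)}.
\]
Let $\Phi(t,k)$ be any continuous function on $\{a\leq t\leq b,\ k\geq-G(t)\}$. No sign, monotonicity or concavity is assumed. Define
\[
\Phi^*(t,y)=\sup_{k\geq-G(t)}\{\Phi(t,k)-ky\}
\]
and the constant $C_L(\Phi)\in(-\infty,+\infty]$ by
\begin{equation}\label{def_C}
C_L(\Phi)=\inf_{\varphi\in H^1(a,b)}\Big\{\alpha\varphi(a)^2+\beta\varphi(b)^2+\int_a^b\big[\varphi'^2+\Phi^*(t,\varphi^2)\big]dt\Big\}.
\end{equation}
We write $I_\gamma=\int_a^b\Phi(t,K_\gamma(t))\,dt$. Our main result is the following.

\begin{theorem}\label{th_main}
Let $m\geq2$, and let $G,a,b,L,\Phi$ be as above.
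\begin{itemize}
\item[i)] If \eqref{radial} holds and $I_\gamma>C_L(\Phi)$ along every geodesic from $q$, then $M$ is compact, $\max_Mr<L$ and $\diam M<2L$. The data $a,b,\Phi$ may depend on $\gamma$.
\item[ii)] Let $A<C_L(\Phi)$ and $R<L$. There is a complete $m$-manifold, rotationally symmetric about a point $q$ and with $\Sect\geq-G(r)$, in which every geodesic from $q$ minimizes on $[0,b]$ and has $I_\gamma>A$. If $L=+\infty$, it is diffeomorphic to $\mathbb R^m$. If $L<+\infty$, it is a sphere with $\max r>R$.
\item[iii)] Let $m\geq3$, $A<C_L(\Phi)$ and $R<L<+\infty$. There is a compact $m$-manifold satisfying \eqref{radial}, with diameter greater than $2R$, in which every geodesic from $q$ minimizes on $[0,b]$ and has $I_\gamma>A$.
\end{itemize}
\end{theorem}

\begin{remark}
Under \eqref{radial}, the condition ``$I_\gamma>A$ for all $\gamma$'' therefore implies compactness if and only if $A\geq C_\infty(\Phi)$. Moreover $\beta$, and hence $C_L(\Phi)$, is non-increasing in $L$. If $L_A=\inf\{L>b:C_L(\Phi)\leq A\}$ lies in $(b,+\infty)$, then the supremum of $\max r$ under this condition is exactly $L_A$. For $m\geq3$ the supremum of the diameter is exactly $2L_A$.

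The examples in iii) are only shown to satisfy the radial bound \eqref{radial}. We do not determine the best diameter bound for surfaces, or under a lower bound on the whole Ricci tensor. By ii), the compactness threshold and the radius bound remain optimal even under a lower sectional curvature bound.
\end{remark}

\begin{remark}
For $\Phi=w(t)k$ with any continuous weight $w\geq0$, problem \eqref{def_C} is solved by a least concave majorant; see Lemma \ref{lem_concave}. If $\Phi\geq0$ is defined for all $t>0$, as in \cite{LW}, monotone convergence shows that the exact compactness threshold for $\int_0^\infty\Phi(t,K_\gamma)\,dt$ is the supremum of $C_\infty(\Phi)$ over all intervals $[a,b]$.
\end{remark}

For Calabi's integrand the answer is again explicit, whatever $G$ is. One can even take into account the curvature met before time $a$. Set
\[
J_\gamma=\int_a^b\sqrt{K_\gamma+G}\,dt,\qquad\theta_\gamma=\frac1{s(a)}\int_0^a(K_\gamma+G)g^2dt.
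\]

\begin{theorem}\label{th_sqrt}
Assume \eqref{radial}. If every geodesic $\gamma$ from $q$ satisfies
\begin{equation}\label{eq_mixed}
\theta_\gamma+\frac{s(a)}{s(b)-s(a)}\sinh^2J_\gamma\geq1
\end{equation}
for some $0<a<b<L$, then $M$ is compact and $\max_Mr<L$. In particular, it is enough that
\begin{equation}\label{eq_arcosh}
J_\gamma\geq\arcosh\sqrt{s(b)/s(a)}.
\end{equation}
The right-hand side of \eqref{eq_arcosh} equals $C_L(\sqrt{k+G})$, and is therefore optimal.
\end{theorem}

\begin{remark}
For $G\equiv B^2$ and $L=+\infty$, condition \eqref{eq_arcosh} reads
\[
\int_a^b\sqrt{K_\gamma+B^2}\,dt\geq\arcosh\sqrt{\frac{e^{2Bb}-1}{e^{2Ba}-1}}.
\]
For $B=0$ the constant is $\arcosh\sqrt{b/a}$. It is smaller than the one in \eqref{eq_Cal} for all $a<b$, because $\arcosh(e^x)<\sqrt{(1+x)^2-1}$ for $x>0$, as one sees by differentiating.

The criterion of \cite[Theorem 4(3)]{BMR1}, applied with weight $g^2$ and potential $K_\gamma+G$, is $\theta_\gamma e^{2J_\gamma}>s(b)/s(a)$ with $L=+\infty$. It implies \eqref{eq_mixed}. Indeed, for $\theta<1$ the arithmetic-geometric mean inequality gives $\theta e^{2J}\leq1+\sinh^2J/(1-\theta)$. The converse fails, for example when $\theta_\gamma=0$.
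\end{remark}

The sufficiency of our conditions comes from the second variation formula, as in \cite{Gal}, and from the classical Liouville change of variable, which is also used in \cite{BMR1,BMR2}. Most of the work goes into optimality. Replacing an extremal problem for a potential by a nonlinear variational problem is a familiar idea in spectral optimization, \cite{Kel,BGRV}, and for $\Phi=k$ the constant \eqref{def_C} is, up to an additive term, a capacity as in \cite{Maz}. Non-concave integrands are handled by L. C. Young's device of rapid oscillations, \cite{You}. In the diameter examples we slowly deform a cross section while keeping its volume form fixed, an idea used by T. H. Colding and A. Naber in \cite{CN}.

\section{Compactness results}

We first collect some properties of $g$, $h$ and $s$. Since $G\geq0$, the derivative $g'$ is non-decreasing and $g(t)\geq t$. Hence $h$ is well defined. It satisfies $h''=Gh$, $g'h-gh'=1$ and
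\[
h'(t)=g'(t)\int_t^L\frac{d\tau}{g^2}-\frac1{g(t)}\leq\int_t^L\frac{g'}{g^2}\,d\tau-\frac1{g(t)}\leq0.
\]
Thus $\alpha>0$ and $\beta\geq0$, so that
\[
Q(\varphi)=\alpha\varphi(a)^2+\beta\varphi(b)^2+\int_a^b(\varphi'^2+G\varphi^2)\,dt
\]
is the square of an equivalent norm on $H^1(a,b)$.

The map $s:(0,L)\to(0,+\infty)$ is a diffeomorphism with $s'=h^{-2}$. We use $s$ as a new variable, denote $d/ds$ by a dot, and write $s_a=s(a)$, $s_b=s(b)$, and so on. If $\varphi(t)=h(t)\eta(s(t))$, then
\begin{equation}\label{liouville}
\varphi''-G\varphi=h^{-3}\ddot\eta,\qquad\varphi'^2+G\varphi^2=\dot\eta^2s'+(hh'\eta^2)'.
\end{equation}
Call $\eta\in H^1_{loc}([0,+\infty))$ \emph{admissible} if it is a multiple of $s$ near $0$ and constant near $+\infty$. Given $\varphi\in H^1(a,b)$, let $\eta_\varphi$ be the admissible function which is linear on $[0,s_a]$, equal to $\varphi/h$ on $[s_a,s_b]$ and constant on $[s_b,+\infty)$. Integrating \eqref{liouville} gives
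\begin{equation}\label{Q_eta}
Q(\varphi)=\frac{\eta_\varphi(s_a)^2}{s_a}+\int_{s_a}^{s_b}\dot\eta_\varphi^2\,ds=\int_0^\infty\dot\eta_\varphi^2\,ds.
\end{equation}

A complete non-compact manifold contains a ray from each of its points. Consequently, if no geodesic from $q$ minimizes on $[0,L)$, then $M$ is compact, $\max r<L$ and $\diam M<2L$. To prove our criteria it is therefore enough to show that they fail along any geodesic which minimizes on $[0,L)$.

\begin{lemma}\label{lem_index}
Assume \eqref{radial}, and let $\gamma$ be a geodesic from $q$ which minimizes on $[0,L)$. Regard $V=h^4(K_\gamma+G)\geq0$ as a function of $s$. Then every admissible $\eta$ satisfies
\begin{equation}\label{index}
\int_0^L(K_\gamma+G)h^2\eta^2dt=\int_0^\infty V\eta^2ds\leq\int_0^\infty\dot\eta^2ds.
\end{equation}
The inequality is strict unless $\eta\in C^2((0,+\infty))$.
\end{lemma}

\begin{proof}
The second variation formula gives $\int K_\gamma\varphi^2\leq\int\varphi'^2$ for all $\varphi\in H^1$ with compact support in $(0,L)$. By \eqref{liouville}, this is \eqref{index} for $\eta$ with compact support in $(0,+\infty)$. For a general admissible $\eta$, let $\zeta_j$ be the piecewise linear cut-off which equals $1$ on $[2/j,j]$ and $0$ outside $[1/j,2j]$. The Dirichlet integrals of $\zeta_j\eta$ and $\eta$ differ by $O(1/j)$, so \eqref{index} follows from Fatou's lemma.

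If equality holds, then $\eta$ minimizes the non-negative form $\int(\dot\eta^2-V\eta^2)$. Hence it solves $\ddot\eta+V\eta=0$ weakly on $(0,+\infty)$. Since $V$ is continuous, $\eta$ is of class $C^2$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{th_main} i))]
Let $\gamma$ minimize on $[0,L)$ and let $\varphi\in H^1(a,b)$. We have $\Phi(t,K_\gamma)\leq K_\gamma\varphi^2+\Phi^*(t,\varphi^2)$ on $[a,b]$. Moreover $\int_a^b(K_\gamma+G)\varphi^2\leq Q(\varphi)$, by \eqref{Q_eta} and Lemma \ref{lem_index}. Hence
\[
I_\gamma\leq Q(\varphi)+\int_a^b\big[\Phi^*(t,\varphi^2)-G\varphi^2\big]dt.
\]
Taking the infimum over $\varphi$ gives $I_\gamma\leq C_L(\Phi)$.
\end{proof}

Parts ii) and iii) of Theorem \ref{th_main} are proved in Section 3, independently of the rest of this section. We now compute the constants.

\begin{lemma}\label{lem_concave}
Let $w\geq0$ be continuous on $[a,b]$, and regard $y=\sqrt w/h$ as a function of $s\in[s_a,s_b]$. Let $Y$ be the least non-negative concave function on $[0,+\infty)$ with $Y\geq y$ on $[s_a,s_b]$. Then $Y$ is admissible and
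\[
C_L(wk)=\min_{\varphi\geq\sqrt w}Q(\varphi)-\int_a^bGw\,dt=\int_0^\infty\dot Y^2ds-\int_a^bGw\,dt.
\]
The minimum is attained only at $\varphi=hY$.
\end{lemma}

\begin{proof}
Here $\Phi^*(t,\varphi^2)$ equals $G(\varphi^2-w)$ where $\varphi^2\geq w$, and $+\infty$ elsewhere. Replacing $\varphi$ by $|\varphi|$ gives the first equality, with an infimum in place of the minimum.

We may assume $w\not\equiv0$. The function $Y$ is non-decreasing, since it is concave and non-negative. It is bounded above by $\max y$ and by $s\cdot\max(y/s)$. By minimality, it is affine on each interval disjoint from the contact set $\{Y=y\}\subset[s_a,s_b]$. So $Y$ is Lipschitz, linear on $[0,s_a]$ and constant on $[s_b,+\infty)$, and $-\ddot Y$ is a finite non-negative measure carried by the contact set. If $\varphi\geq\sqrt w$ and $\eta=\eta_\varphi$, then $\eta\geq Y$ on that set. Therefore
\[
\int_0^\infty(\dot\eta^2-\dot Y^2)\,ds=\int_0^\infty(\dot\eta-\dot Y)^2ds+2\int(\eta-Y)\,d(-\ddot Y)\geq\int_0^\infty(\dot\eta-\dot Y)^2ds,
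\]
and we conclude by \eqref{Q_eta}.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{th_power})]
Put $\sigma=\lambda/2$ and apply Lemma \ref{lem_concave} with $w=t^\lambda$. We have $g=\sinh(Bt)/B$ and $\alpha=B\coth(Ba)$. Also $\beta=B\coth(B(L-b))$ for finite $L$, while $h=e^{-Bt}$ and $\beta=B$ for $L=+\infty$. By \eqref{liouville},
\begin{equation}\label{signs}
\ddot y=h^3t^{\sigma-2}\big(\sigma(\sigma-1)-B^2t^2\big),\qquad
\frac d{dt}\log\frac ys=\frac{\sigma-Bt\coth(Bt)}{t}.
\end{equation}
We identify $Y$ and evaluate $Q$ at $\varphi=hY$. On an interval where $Y$ is affine we have $\varphi''=B^2\varphi$, so the integral of $\varphi'^2+B^2\varphi^2$ is the increment of $\varphi\varphi'$.

\emph{Case} (a), \emph{with any $L$.} The function $y$ is non-decreasing and $y/s$ is maximal at $s_c$. Suppose $c<b$. Since $x\coth x$ is non-decreasing, \eqref{signs} gives $\sigma\leq x\coth x$ for $x=Bt$, $t\in[c,b]$. This implies $\sigma(\sigma-1)\leq x^2$. Indeed, the claim is trivial for $\sigma\leq1$, and otherwise
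\[
\sigma(\sigma-1)\leq x^2\coth^2x-x\coth x=x^2+\frac{x(x-\sinh x\cosh x)}{\sinh^2x}\leq x^2.
\]
Hence $y$ is concave on $[s_c,s_b]$, and $\dot y(s_c)\leq y(s_c)/s_c$. Whether or not $c<b$, it follows that $Y$ is linear on $[0,s_c]$, equal to $y$ on $[s_c,s_b]$, and constant afterwards. Thus $\varphi=c^\sigma g/g(c)$ on $[a,c]$ and $\varphi=t^\sigma$ on $[c,b]$, which gives
\begin{equation}\label{CL_power}
C_L(t^\lambda k)=\Lambda+(\beta-B)b^\lambda.
\end{equation}

\emph{Case} (b), \emph{with $L=+\infty$.} The function $y=t^\sigma e^{Bt}$ is log-convex in $t$ and $y(s_b)\leq y(s_a)$, so it is maximal at $s_a$. Hence $Y$ is linear on $[0,s_a]$ and equal to $y(s_a)$ afterwards. Thus $\varphi=a^\sigma e^{-B(t-a)}$ and $C_\infty(t^\lambda k)=\Lambda$.

\emph{Case} (c), \emph{with $L=+\infty$.} Here $B>0$. Let $t_*=\sqrt{\sigma(\sigma-1)}/B$, and note that $t_*>|\sigma|/B$. As a function of $s$, $y$ is strictly convex for $t<t_*$, and it is strictly concave and increasing for $t>t_*$. Since $s=(e^{2Bt}-1)/(2B)$, the point $s_c$ maximizes the slope of the chords of $y$ issuing from $s_a$. The maximal slope is positive because $y(s_b)>y(s_a)$. It is less than $y(s_a)/s_a$ because $y/s$ has negative derivative.

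The slope of these chords increases strictly as long as $t<t_*$. So either $c=b$, or $t_*\leq c<b$ and $\dot y(s_c)$ equals the maximal slope. It follows that $Y$ is linear on $[0,s_a]$, equal to the chord on $[s_a,s_c]$, equal to $y$ on $[s_c,s_b]$, and constant afterwards. Thus $\varphi=t^\sigma$ on $[c,b]$ and, if $c>a$,
\[
\varphi=\frac{a^\sigma\sinh(B(c-t))+c^\sigma\sinh(B(t-a))}{\sinh(B(c-a))}\qquad\text{on }[a,c].
\]
Again we obtain $C_\infty(t^\lambda k)=\Lambda$.

In every case $Y$ has a corner: at $s_b$ if $\lambda>0$, and at $s_a$ if $\lambda\leq0$. If $\gamma$ minimizes on $[0,L)$, the strict form of Lemma \ref{lem_index} therefore gives
\[
\int_a^bt^\lambda K_\gamma\,dt\leq\int_0^\infty VY^2ds-B^2\int_a^bt^\lambda dt<C_L(t^\lambda k).
\]
For $L=+\infty$ this proves i), while ii) follows from Theorem \ref{th_main} ii).

For the value of $L$ in iii), formula \eqref{CL_power} gives $C_L(t^\lambda k)=\Lambda+\delta$, and the two bounds follow. For $b<L'<L$ it gives $C_{L'}(t^\lambda k)>\Lambda+\delta$. So the bounds are optimal by Theorem \ref{th_main} ii) and iii), applied with $L'$ and $A=\Lambda+\delta$.

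Finally, $\Lambda_0=Q(t^\sigma)-B^2\int_a^bt^\lambda dt$. By Lemma \ref{lem_concave}, $\Lambda\leq\Lambda_0$, with equality exactly when $Y=y$ on $[s_a,s_b]$. By the description of $Y$ above, this means $\sigma\leq Ba\coth(Ba)$ if $\lambda\geq0$, and $\sigma(\sigma-1)\leq B^2a^2$ if $\lambda<0$. These conditions amount to \eqref{range}.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{th_sqrt})]
Let $\gamma$ minimize on $[0,L)$ and write $\theta=\theta_\gamma$. In the variable $s$,
\[
\theta s_a=\int_0^{s_a}Vs^2ds,\qquad J_\gamma=\int_{s_a}^{s_b}\sqrt V\,ds.
\]
Lemma \ref{lem_index} with $\eta=\min\{s,s_a\}$ gives $\theta<1$. Put
\[
d=s_b-s_a,\qquad x=\frac{s_a}{1-\theta},\qquad P=\sqrt{d(d+x)}.
\]
Let $\eta$ be the admissible function which is linear on $[0,s_a]$, constant on $[s_b,+\infty)$, and given on $[s_a,s_b]$ by
\[
\eta=\Big(\frac{P^2-(s_b-s)^2}{2P}\Big)^{1/2}.
\]
On this interval $\ddot\eta=-1/(4\eta^3)$, $\dot\eta(s_a)=\eta(s_a)/x$ and $\dot\eta(s_b)=0$. An integration by parts gives
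\begin{equation}\label{energy}
\frac{\eta(s_a)^2}{x}+\int_{s_a}^{s_b}\dot\eta^2ds=\int_{s_a}^{s_b}\frac{ds}{4\eta^2}=\frac12\artanh\frac dP.
\end{equation}
Now $\int_0^{s_a}(\dot\eta^2-V\eta^2)\,ds=\eta(s_a)^2/x$, and $\eta$ is not $C^2$ at $s_b$. By Lemma \ref{lem_index}, $\int_{s_a}^{s_b}V\eta^2ds$ is strictly less than the quantity in \eqref{energy}. Since $\sqrt V\leq V\eta^2+1/(4\eta^2)$, we get $J_\gamma<\artanh(d/P)$, that is,
\[
\sinh^2J_\gamma<\frac{d^2}{P^2-d^2}=(1-\theta)\frac{s_b-s_a}{s_a}.
\]
Thus \eqref{eq_mixed} fails along $\gamma$. As $\theta\geq0$, so does \eqref{eq_arcosh}.

It remains to compute $C_L(\Phi)$ for $\Phi=\sqrt{k+G}$. We have $\Phi^*(t,y)=Gy+1/(4y)$. By \eqref{Q_eta}, $C_L(\Phi)$ is the infimum over $\xi\in H^1(s_a,s_b)$ of
\[
\mathcal E(\xi)=\frac{\xi(s_a)^2}{s_a}+\int_{s_a}^{s_b}\Big(\dot\xi^2+\frac1{4\xi^2}\Big)ds.
\]
Take $\eta$ as above with $\theta=0$. Using its equation and boundary conditions, and integrating by parts, we find
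\[
\mathcal E(\xi)=\int_{s_a}^{s_b}\Big[\Big(\dot\xi-\frac{\dot\eta}{\eta}\xi\Big)^2+\frac{\xi^2}{4\eta^4}+\frac1{4\xi^2}\Big]ds\geq\int_{s_a}^{s_b}\frac{ds}{2\eta^2},
\]
with equality for $\xi=\eta$. By \eqref{energy}, the last integral equals $\artanh\sqrt{1-s_a/s_b}=\arcosh\sqrt{s_b/s_a}$.
\end{proof}

\section{Sharpness and geometric constructions}

This section contains the proofs of Theorem \ref{th_main} ii) and iii). We first solve the problem for the scalar Jacobi equation, and then turn the solution into a manifold.

\begin{lemma}\label{lem_dual}
Let $A<C_L(\Phi)$. There exist $0\leq W\in C_c^\infty((a,b))$ and a smooth function $u>0$ on $[0,L)$ such that
\[
u''=(G-W)u,\qquad u=h\ \text{ on }[b,L),\qquad\int_a^b\Phi(t,W-G)\,dt>A.
\]
\end{lemma}

\begin{proof}
Put $\Psi(t,v)=\Phi(t,v-G(t))$ for $v\geq0$, and let $v_1=0,v_2,v_3,\dots$ be dense in $[0,+\infty)$. Define
\[
f_N(t,y)=\max_{j\leq N}\{\Psi(t,v_j)-v_jy\},\qquad
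F_N(t,y)=\frac1N\log\sum_{j\leq N}e^{N(\Psi(t,v_j)-v_jy)}.
\]
Then $F_N\geq f_N\geq\Psi(t,0)$, and $f_N$ increases to $\Phi^*(t,y)-G(t)y$. Since $H^1(a,b)$ embeds compactly in $C^0([a,b])$, the functional
\[
\mathcal E_N(\varphi)=Q(\varphi)+\int_a^bF_N(t,\varphi^2)\,dt
\]
has a minimizer $\varphi_N$.

We claim that $E:=\liminf_N\mathcal E_N(\varphi_N)\geq C_L(\Phi)$. We may suppose $E<+\infty$. Along a subsequence realizing $E$, the functions $\varphi_N$ are then bounded in $H^1$, so we may assume that they converge weakly and uniformly to some $\varphi_\infty$. Since $F_N\geq f_i$ for $N\geq i$, we get $E\geq Q(\varphi_\infty)+\int_a^bf_i(t,\varphi_\infty^2)\,dt$ for each $i$. The claim follows by monotone convergence.

Fix $N$ with $\mathcal E_N(\varphi_N)>A+N^{-1}\log N$, and write $\varphi=\varphi_N$. The continuous functions
\[
p_j(t)=\exp\Big(N\big[\Psi(t,v_j)-v_j\varphi^2-F_N(t,\varphi^2)\big]\Big),\qquad j\leq N,
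\]
are positive and have sum $1$. Put $\bar v=\sum p_jv_j=-\partial_yF_N(t,\varphi^2)$. Since $-\sum p_j\log p_j\leq\log N$,
\begin{equation}\label{entropy}
F_N(t,\varphi^2)\leq\sum_jp_j\Psi(t,v_j)-\bar v\varphi^2+\frac{\log N}{N}.
\end{equation}
Differentiating $\mathcal E_N((1+\eps)\varphi)$ at $\eps=0$ gives $Q(\varphi)=\int_a^b\bar v\varphi^2$. Together with \eqref{entropy}, this yields
\begin{equation}\label{mean_value}
\int_a^b\sum_jp_j(t)\Psi(t,v_j)\,dt>A.
\end{equation}
Next let $\xi\in H^1(a,b)$ and $\eps>0$. The function $\varphi_\eps=(\varphi^2+\eps\xi^2)^{1/2}$ lies in $H^1(a,b)$ and satisfies $\varphi_\eps'^2\leq\varphi'^2+\eps\xi'^2$. Hence
\[
0\leq\mathcal E_N(\varphi_\eps)-\mathcal E_N(\varphi)\leq\eps\Big(Q(\xi)-\int_a^b\bar v\xi^2dt\Big)+o(\eps),
\]
and so $\int_a^b\bar v\xi^2\leq Q(\xi)$. Replace $p_1$ by $(1-\delta)p_1+\delta$ and the other $p_j$ by $(1-\delta)p_j$. For small $\delta>0$, \eqref{mean_value} persists, and the new $\bar v=\sum p_jv_j$ satisfies
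\begin{equation}\label{gap}
\int_a^b\bar v\xi^2dt\leq(1-\delta)Q(\xi)\qquad\text{for all }\xi\in H^1(a,b).
\end{equation}

Divide $[a,b]$ into $i$ equal intervals. Split each such interval $\Delta$ into $N$ subintervals of lengths $\int_\Delta p_j$, and let $W_i=v_j$ on the $j$-th of them. After a change on a set of measure at most $1/i$, we may assume that $W_i\in C_c^\infty((a,b))$ and $0\leq W_i\leq\max_{j\leq N}v_j$. By uniform continuity,
\[
\int_a^bX(t,W_i(t))\,dt\longrightarrow\int_a^b\sum_jp_j(t)X(t,v_j)\,dt\qquad\text{as }i\to\infty
\]
for every continuous $X(t,v)$. We use this for $X=\Psi$ and for $X=v\,\xi(t)^2$. In the second case the convergence is uniform on $\{Q(\xi)\leq1\}$, because this set is precompact in $C^0([a,b])$ and the $W_i$ are uniformly bounded. By \eqref{mean_value} and \eqref{gap}, for large $i$ the function $W=W_i$ satisfies $\int_a^b\Psi(t,W)\,dt>A$ and
\begin{equation}\label{positive}
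Q(\xi)-\int_a^bW\xi^2dt>0\qquad\text{for all }\xi\not\equiv0.
\end{equation}

Let $u$ be the solution of $u''=(G-W)u$ on $[0,L)$ which equals $h$ on $[b,L)$. If $u(t_0)=0$ for some $t_0\in[a,b)$, then the left-hand side of \eqref{positive} vanishes for $\xi=u\mathbf 1_{[t_0,b]}$, which is impossible. So $u>0$ on $[a,L)$. Taking $\xi=u$ in \eqref{positive} gives $\alpha u(a)>u'(a)$. Thus the Wronskian $g'u-gu'$, which is constant on $[0,a]$, is positive there. It follows that $u(0)>0$ and that $u/g$ decreases on $(0,a]$. Hence $u>0$ on $[0,a]$ as well.
\end{proof}

To close up the metrics we use a smooth substitute for the minimum of two functions.

\begin{lemma}\label{lem_min}
There is a smooth function $\mu$ on $(0,+\infty)^2$ with the following properties.
\begin{itemize}
\item[i)] $\mu(x,y)=x$ if $2x\leq y$, and $\mu(x,y)=y$ if $2y\leq x$. Moreover $\frac12\min\{x,y\}\leq\mu(x,y)\leq\min\{x,y\}$ everywhere.
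\item[ii)] If $f_1,f_2>0$ are smooth and $f_i''\leq Gf_i$, then $f=\mu(f_1,f_2)$ satisfies $f''\leq Gf$ and $|f'|\leq\max\{|f_1'|,|f_2'|\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\nu$ be the convolution of $z\mapsto\min\{z,1\}$ with an even smooth probability density supported in $[-\frac12,\frac12]$. Set $\mu(x,y)=y\,\nu(x/y)$. Then i) holds, and $\mu$ is concave and homogeneous of degree one. With $z=x/y$ we have $\mu_x=\nu'\geq0$ and $\mu_y=\nu-z\nu'\geq0$. Therefore
\[
f''\leq\mu_xf_1''+\mu_yf_2''\leq G(\mu_xf_1+\mu_yf_2)=Gf.
\]
The sum $\mu_x+\mu_y$ equals $1$ for small and for large $z$, and its derivative in $z$ is $(1-z)\nu''$. So it is at most $1$, which gives the bound on $f'$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{th_main} ii))]
Take $W$ and $u$ from Lemma \ref{lem_dual}. Since $h$ is positive, convex and non-increasing, both $u$ and $u'$ are bounded. If $L=+\infty$, set
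\[
f(r)=\mu(r,\eps u(r)),\qquad r>0.
\]
If $L<+\infty$, choose $\ell$ with $\max\{R,b\}<\ell<L$ and set
\[
f(r)=\mu\big(\ell-r,\mu(r,\eps u(r))\big),\qquad0<r<\ell.
\]
Then $f=r$ near $0$ and, in the second case, $f=\ell-r$ near $\ell$. Hence $dr^2+f(r)^2\omega_0$, where $\omega_0$ is the unit round metric of $\mathbb S^{m-1}$, is a smooth complete metric on $\mathbb R^m$ or on $\mathbb S^m$ respectively. Let $q$ be the point $r=0$.

For small $\eps>0$, Lemma \ref{lem_min} gives $f''\leq Gf$, $|f'|\leq1$ and $f=\eps u$ on $[a,b]$. Every sectional curvature is a convex combination of $-f''/f\geq-G$ and $(1-f'^2)/f^2\geq0$. The geodesics from $q$ are the radial lines. They minimize on $[0,b]$ and have $K_\gamma=W-G$ on $[a,b]$, so $I_\gamma>A$.
\end{proof}

The spheres just constructed have diameter only $\ell$, because all radial lines meet again at one point. To double the diameter we make the cross sections long and thin, and we close the far end with a long Euclidean body. We shall use J. Moser's theorem, \cite{Mos}: two positive volume forms with equal total volume on a closed connected oriented manifold differ by a diffeomorphism.

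\begin{proof}[Proof (of Theorem \ref{th_main} iii))]
Let $n=m-1\geq2$. We work with metrics $dr^2+U(r,x)^2\omega_r$, where $x\in\mathbb S^n$ and every $\omega_r$ has the volume form of the unit round metric $\omega_0$. The shape operator of a level set of $r$ is $(U_r/U)\,\mathrm{Id}+\frac12\omega_r^{-1}\partial_r\omega_r$, and its second term is trace-free. The traced Riccati equation thus gives
\begin{equation}\label{shear}
K:=\frac{\Ric(\partial_r,\partial_r)}{n}=-\frac{U_{rr}}U-S,\qquad S=\frac{|\partial_r\omega_r|^2_{\omega_r}}{4n}.
\end{equation}

We may assume $R>b$. Fix $R<R'<\ell<L$. Take $W$ and $u$ from Lemma \ref{lem_dual}, and rescale $u$ so that $u(\ell)=1$. Let $u_0$ and $u_1$ be the minimum and the maximum of $u$ on $[0,\ell]$, and put $D=8\ell/u_0$. Fix a smooth $\zeta:\mathbb R\to[0,1]$ with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,+\infty)$.

\emph{Step 1: the far end.} Let $\Omega\subset\mathbb R^m$ be a smooth convex body of revolution made of a solid cylinder of length $D$ and radius $\rho$, and of two caps. We take the caps to be copies, scaled by $\rho$, of a fixed cap which is round near its tip. Since $n\geq2$, the mean curvature $H$ of $\partial\Omega$, normalized as the average of the principal curvatures, satisfies $H\geq2\kappa/\rho$ with $\kappa>0$ independent of $\rho$. Define $\eps$ by $\Vol(\partial\Omega)=\eps^n\Vol(\mathbb S^n)$. Again because $n\geq2$, we have $\eps\to0$ as $\rho\to0$. Fix $\rho$ so small that
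\begin{equation}\label{choice}
\frac{\kappa(\ell-R')}{\rho}\geq8u_1,\qquad r_1:=16\eps u_1<\min\{a,R'-R\}.
\end{equation}

By Moser's theorem we can identify $\partial\Omega$ with $\mathbb S^n$ so that its metric becomes $\eps^2\omega$, where $\omega$ has the volume form of $\omega_0$. Near $\partial\Omega$, let $r-\ell$ be the signed distance from $\partial\Omega$, positive inside $\Omega$. There the Euclidean metric can be written as $dr^2+E(r,x)^2\bar\omega_r$, with
\[
\bar\omega_\ell=\omega,\qquad E(\ell,\cdot)=\eps,\qquad E_r(\ell,\cdot)=-\eps H,
\]
and with every $\bar\omega_r$ having the volume form of $\omega_0$.

For small $\tau>0$ put $\chi(r)=\ell+(r-\ell)\zeta((r-\ell)/\tau)$, and consider the family $\bar\omega_{\chi(r)}$. It equals $\omega$ for $r\leq\ell$ and $\bar\omega_r$ for $r\geq\ell+\tau$. Its function $S$ vanishes for $r\leq\ell$. On $[\ell,\ell+\tau]$ it is bounded independently of $\tau$, because $\chi'$ is. Let $Z(r,x)$ be the solution of $Z_{rr}=-SZ$ which equals $E$ for $r\geq\ell+\tau$. This is possible because, by \eqref{shear}, $E$ solves the same equation there.

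On $[\ell,\ell+\tau]\times\mathbb S^n$ the functions $Z-\eps$ and $Z_r+\eps H$ tend to zero uniformly as $\tau\to0$. For $r\leq\ell$ the function $Z$ is affine in $r$. So we can fix $\tau$ such that $Z>0$ and
\begin{equation}\label{Z_bounds}
Z(\ell,\cdot)<2\eps,\qquad Z\geq\frac\eps2+\frac{\kappa\eps(\ell-r)}{\rho}\quad\text{for }r\leq\ell,
\end{equation}
and such that $dr^2+Z^2\bar\omega_{\chi(r)}$ is at least one quarter of the Euclidean metric on the collar $\ell\leq r\leq\ell+\tau$. We give $\Omega$ this metric on the collar, where it has $K=0$, and keep the flat metric on the rest of $\Omega$.

\emph{Step 2: the region near $q$.} For $z\in[0,1]$, multiply $(1-z)\omega_0+z\omega$ by the positive function which restores the volume form of $\omega_0$, and call the result $\omega^z$. Let $C_0=\max|\partial_z\omega^z|^2_{\omega^z}/(4n)$ and $r_0=\eps u_0$, and put
\[
z(r)=\zeta\Big(1+\frac1N\log\frac r{r_0}\Big).
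\]
Then $z=0$ near $0$ and $z=1$ for $r\geq r_0$. Since $\int_0^\infty rz'^2dr=N^{-1}\int\zeta'^2$, we can fix $N$ so that $C_0\int_0^\infty rz'^2dr\leq\frac12$. Let $F$ solve
\[
F''=-C_0z'^2F,\qquad F(0)=0,\qquad F'(0)=1.
\]
As long as $F>0$ we have $F\leq r$, and hence $F'\geq\frac12$. So $r/2\leq F\leq r$ for all $r\geq0$. Moreover $F=r$ near $0$.

\emph{Step 3: gluing.} On $(0,\ell]\times\mathbb S^n$ consider the metric
\[
dr^2+U^2\omega^{z(r)},\qquad U=\mu\big(Z,\mu(F,4\eps u)\big).
\]
By \eqref{choice} and \eqref{Z_bounds}, $Z\geq8\eps u_1$ for $r\leq R'$. Lemma \ref{lem_min} i) then shows that
\[
U=F\ \text{ for }r\leq2r_0,\qquad U=4\eps u\ \text{ for }r_1\leq r\leq R',\qquad U=Z\ \text{ near }r=\ell.
\]
Thus the metric is Euclidean near $r=0$, where we add a point $q$, and at $r=\ell$ it joins smoothly with the metric of $\Omega$ from Step 1. We obtain a compact manifold $M$. Up to the value $\ell+\tau$, the coordinate $r$ is the distance from $q$.

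We check \eqref{radial}. For $r\leq r_0$, formula \eqref{shear} gives $K=C_0z'^2-S\geq0$. For $r_0\leq r\leq\ell$ we have $S=0$, and each of $Z$, $F$ and $4\eps u$ satisfies $y_{rr}\leq Gy$. Hence $K\geq-G$ there, by Lemma \ref{lem_min} ii). On the collar $K=0$, and the rest of $M$ is flat. Finally, all geodesics from $q$ minimize on $[0,b]$ and have $K_\gamma=W-G$ on $[a,b]$, so $I_\gamma>A$.

\emph{Step 4: the diameter.} Let $x_\pm\in\mathbb S^n$ correspond to the two tips of $\Omega$, and consider a curve joining $(R',x_-)$ to $(R',x_+)$. If it meets $\{r\leq r_1\}$, its length is at least $2(R'-r_1)>2R$.

Otherwise, project the curve to $\Omega\subset\mathbb R^m$ by the map which is the identity on $\Omega$ and sends $(r,x)$ to $(\ell,x)$ for $r_1\leq r\leq\ell$. In the latter region
\[
U\geq\tfrac12\min\{Z,4\eps u\}\geq\eps u_0/4.
\]
On $\Omega$ the metric is at least one quarter of the Euclidean one. Since $u_0\leq1$, the projection therefore increases lengths by a factor of at most $4/u_0$. The projected curve joins the two tips, so the original curve has length at least $u_0D/4=2\ell$. Hence
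\[
\diam M\geq\min\{2(R'-r_1),2\ell\}>2R.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amb} W. Ambrose, \emph{A theorem of Myers}, Duke Math. J. \textbf{24} (1957), 345--348.

\bibitem{BMR1} B. Bianchini, L. Mari, M. Rigoli, \emph{Some generalizations of Calabi compactness theorem}, arXiv:1112.3703.

\bibitem{BMR2} B. Bianchini, L. Mari, M. Rigoli, \emph{On some aspects of oscillation theory and geometry}, Mem. Amer. Math. Soc. \textbf{225} (2013), no. 1056.

\bibitem{BGRV} G. Buttazzo, A. Gerolin, B. Ruffini, B. Velichkov, \emph{Optimal potentials for Schr\"odinger operators}, J. \'Ec. polytech. Math. \textbf{1} (2014), 71--100.

\bibitem{Cal} E. Calabi, \emph{On Ricci curvature and geodesics}, Duke Math. J. \textbf{34} (1967), 667--676.

\bibitem{CN} T. H. Colding, A. Naber, \emph{Characterization of tangent cones of noncollapsed limits with lower Ricci bounds and applications}, Geom. Funct. Anal. \textbf{23} (2013), 134--148.

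\bibitem{Gal} G. J. Galloway, \emph{Compactness criteria for Riemannian manifolds}, Proc. Amer. Math. Soc. \textbf{84} (1982), 106--110.

\bibitem{Kel} J. B. Keller, \emph{Lower bounds and isoperimetric inequalities for eigenvalues of the Schr\"odinger equation}, J. Math. Phys. \textbf{2} (1961), 262--266.

\bibitem{LW} R. Li, S. Wang, \emph{Extensions of the Bonnet--Myers theorem}, arXiv:2509.02126.

\bibitem{MRV} P. Mastrolia, M. Rimoldi, G. Veronelli, \emph{Myers-type theorems and some related oscillation results}, J. Geom. Anal. \textbf{22} (2012), 763--779; arXiv:1002.2076.

\bibitem{Maz} V. G. Maz'ya, \emph{Sobolev spaces}, Springer, Berlin, 1985.

\bibitem{Mos} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.

\bibitem{Myers} S. B. Myers, \emph{Riemannian manifolds with positive mean curvature}, Duke Math. J. \textbf{8} (1941), 401--404.

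\bibitem{Neh} Z. Nehari, \emph{Oscillation criteria for second-order linear differential equations}, Trans. Amer. Math. Soc. \textbf{85} (1957), 428--445.

\bibitem{Wan} J. Wan, \emph{An extension of Bonnet--Myers theorem}, Math. Z. \textbf{291} (2019), 195--197.

\bibitem{You} L. C. Young, \emph{Lectures on the calculus of variations and optimal control theory}, Saunders, Philadelphia, 1969.

\end{thebibliography}

\end{document}
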